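\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\Ext}{{\mathrm{Ext}}}
\newcommand{\Tor}{{\mathrm{Tor}}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mO}{\mathbb{O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
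\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oa}{\overline{0}}
\newcommand{\ob}{\overline{1}}

\begin{document}
\title{Blocks, primitive ideals and star actions\\ for arbitrary modules over classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the blocks of the category of all finite length modules over a classical Lie superalgebra. No weight or growth condition is imposed on the modules. The block of a simple module turns out to depend, up to parity, only on its annihilator ideal. The blocks are in bijection with the blocks of the BGG category $\cO$ taken modulo twisting functors. We list them explicitly for $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(m|2n)$, the exceptional superalgebras and $\mathfrak{q}(n)$.
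\end{abstract}

\section{Introduction}

Apart from Block's treatment of $\mathfrak{sl}(2)$ in \cite{Bl}, there is no classification of the simple modules over any semisimple Lie algebra. The standard substitute is to remember only the annihilator of a simple module. By a theorem of Duflo \cite{Du}, this primitive ideal also annihilates a simple highest weight module, which brings category $\cO$ into play. Musson \cite{Mu1} proved the same for classical Lie superalgebras. Coulembier and Mazorchuk \cite{CM} then showed that primitive ideals of superalgebras should be compared by means of twisting functors and of deformed Weyl group actions, called star actions. A description of all inclusions in terms of such functors followed in \cite{Co,CC}.

It is much less clear how much the annihilator says about the position of a simple module in the module category. The first question of this kind concerns {\em blocks}: when can two simple modules be joined by a chain of non-split extensions? This has been studied for several special categories, see e.g. \cite{CMW,CC} for category $\cO$ and \cite{BM} for Whittaker modules. For arbitrary simple modules, the results we know of concern particular extension groups, mostly over Weyl algebras, see \cite{MR,St,Cou}. For {\em Lie algebras} the centre at least suggests an answer. For {\em Lie superalgebras} it does not: an atypical central character typically splits into uncountably many blocks, and for the periplectic superalgebras the centre gives essentially no information.

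In the present paper we answer the question for all classical Lie superalgebras, simple or not. Our main result is Theorem \ref{main}. It states that, for two arbitrary simple modules, the following conditions are equivalent.
\begin{itemize}
\item {\em Up to parity, they lie in the same block of the category of finite length modules.}
\item {\em Their annihilators are joined by a chain of primitive ideals in which any two neighbours either are not comaximal or do not commute.}
\item {\em The corresponding simple modules in category $\cO$ are related by extensions in $\cO$, twisting functors and parity change.}
\end{itemize}
For the basic classical superalgebras and for $\mathfrak{q}(n)$, this says that the star action is precisely what has to be added to linkage in category $\cO$ to obtain linkage for all modules. An explicit description in terms of weights is given in Corollary \ref{explicit}. For a reductive Lie algebra, the blocks correspond to the central characters.

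The main difficulty is to join two simple modules which are only known to have the same annihilator. Even for highest weight modules, the chain may have to leave every familiar category. For instance, two Verma modules over $\mathfrak{sl}(2)$ with the same annihilator and with weights in different cosets of the root lattice cannot be joined through weight modules.

We use the modules $A/Aa$, where $A$ is a primitive quotient of the enveloping algebra and $a$ is a generic element of large degree. Such a module has a non-split extension with any simple module given in advance. Stafford \cite{St} discovered that modules of this shape can be simple although they are far from holonomic. Bernstein and Lunts \cite{BL,Lu} explained this for Weyl algebras, by showing that a generic hypersurface contains no smaller coisotropic cone. We follow their strategy and prove the corresponding statement for every nilpotent orbit, by an intersection argument in the space of equations. Together with a theorem of Losev \cite{Lo}, this shows that $A/Aa$ has finite length. If there were two blocks, the module $A/Aa$ would therefore decompose. We exclude this using Harish-Chandra bimodules and the localisation theorem, which enters as in the proof of Casselman's submodule theorem by Beilinson and Bernstein \cite{BB}.

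Our methods do not yield a combinatorial description of the inclusions between primitive ideals. For the queer and periplectic superalgebras we leave that problem untouched.

The paper is organised as follows. Section \ref{secpre} fixes notation and lists the results we quote. In Section \ref{sectech} we introduce a class of algebras which contains all primitive quotients of interest. In Section \ref{sectwist} we relate their central idempotents to twisting functors. Section \ref{secgen} is devoted to generic symbols and the modules $A/Aa$. In Section \ref{secprim} we prove that a primitive quotient has only one block. The blocks for classical Lie superalgebras are determined in Section \ref{secsuper}. Finally, in Section \ref{secmin} we construct, for Lie algebras, one simple module which has non-split extensions with all simple modules with larger annihilator.

\section{Preliminaries}
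\label{secpre}

We work over $\mC$. Two simple modules over an algebra are {\em linked} if they are joined by a finite chain of simple modules in which any two neighbours admit a non-split extension, in one of the two possible orders. A module of finite length is, in a unique way, a direct sum of modules which each have all composition factors in one linkage class. The linkage classes thus label the {\em blocks} of the category of finite length modules.

Until Section \ref{secsuper} we fix a semisimple Lie algebra $\fs$ with a triangular decomposition. We denote by $G$ the corresponding simply connected group and by $W$ the Weyl group. We set $U=U(\fs)$ and write $\cZ$ for its centre. The Verma module with highest weight $\lambda$ is $\Delta(\lambda)$. Its annihilator in $\cZ$ is $\fm_\lambda$, and $U_\lambda=U/U\fm_\lambda$. We call $\lambda$ {\em dominant} if $\langle\lambda+\rho,\alpha^\vee\rangle$ is not a negative integer for any positive root $\alpha$, and {\em regular} if none of these numbers is zero.

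For $\sigma\in S(\fs)=\gr U$ we write $Z(\sigma)\subset\fs^\ast$ for the zero set. The associated variety of a finitely generated $U$-module $M$ is $V(M)\subset\fs^\ast$, and $\cN\subset \fs^\ast$ is the nilpotent cone. A {\em coisotropic subvariety} of a symplectic variety is an irreducible closed subvariety with coisotropic tangent spaces at its smooth points. A property holds for {\em very general} points if it holds outside a countable union of proper closed subsets.

A {\em Harish-Chandra bimodule} is a finitely generated $U$-bimodule with locally finite adjoint action which is annihilated, on the left, by an ideal of finite codimension in $\cZ$. By Kostant's theorem \cite{Ko}, it then has the latter property on the right as well. Such a bimodule has finite length and is finitely generated on either side. We will use the following known results.

\begin{enumerate}
\item[(F1)] For dominant $\lambda$, the functor $X\mapsto X\otimes_U\Delta(\lambda)$, from Harish-Chandra bimodules with $X\fm_\lambda=0$ to category $\cO$, is fully faithful. If $\lambda$ is also regular, the functor is exact. See Theorem 5.9 in \cite{BG}.
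\item[(F2)] Let $N$ be a non-zero left or right $U$-module with a central character. There are a finite dimensional module $E$ and a regular dominant $\lambda$ such that the generalised eigenspace of $N\otimes E$ for $\fm_\lambda$ is non-zero. Indeed, by Section 3 of \cite{BG}, translation out of the walls and back is a non-zero multiple of the identity functor.
\item[(F3)] Let $I$ be a prime ideal of $U$ containing some $\fm_\lambda$. Then $I$ is primitive and $U/I$ has a smallest non-zero ideal $K$, which satisfies $K^2=K$, see \cite{Ja}. Furthermore, $V(U/I)$ is the closure of one nilpotent orbit $\mO$, see \cite{Jo}.
\item[(F4)] In the situation of (F3), let $L$ be a simple module with annihilator $I$. Then $V(L)\cap\mO$ is non-empty, by Theorem 1.1 in \cite{Lo}. Its irreducible components are coisotropic in $\mO$, by \cite{Ga}.
\end{enumerate}

For $g\in G$ and a module $N$, we denote by ${}^gN$ the space $N$ on which $u$ acts as $g^{-1}(u)$. We need the localisation theorem in the following form.

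\begin{lemma}
\label{lemBB}
Consider a regular weight $\lambda$ and a bounded complex $C$ of finitely generated right $U_\lambda$-modules. If $C\otimes^{L}_{U_\lambda}{}^g\Delta(\lambda)=0$ for all $g\in G$, then $C$ is acyclic.
\end{lemma}

\begin{proof}
Let $\cD$ be the sheaf of twisted differential operators on the flag variety whose simple modules supported at points have the modules ${}^g\Delta(\lambda)$ as global sections. As $\lambda$ is regular, $-\otimes^L_{U_\lambda}\cD$ is an equivalence of bounded derived categories, see \cite{BB}. The assumption says that all derived geometric fibres of $C\otimes^L_{U_\lambda}\cD$ vanish.

Suppose that this complex is non-zero. By Kashiwara's lemma, near a general point of a component of its support it is the direct image of a complex on that component. The cohomology sheaves of the latter complex are coherent twisted $D$-modules, so they are free over the structure sheaf on a dense open set. This gives a non-zero derived fibre, a contradiction.
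\end{proof}

\section{Technical tools for Harish-Chandra algebras}
\label{sectech}

\begin{definition}
A {\em Harish-Chandra algebra} is a unital algebra $A$ with a homomorphism $U\to A$ which makes $A$ a Harish-Chandra bimodule. We denote by $\cO_A$ the category of $A$-modules which restrict to objects of category $\cO$ for $\fs$.
\end{definition}

Such an algebra is noetherian. The group $G$ acts on it by automorphisms which preserve every ideal, so ${}^gN$ is defined for $A$-modules $N$. The objects of $\cO_A$ have finite length. If $A\not=0$, then $\cO_A$ contains a simple module, since by (F1) we have $A\otimes_U\Delta(\lambda)\not=0$ for a suitable dominant $\lambda$.

Throughout, an $(A,U)$-bimodule is assumed to restrict to a Harish-Chandra bimodule. The action of $G$ on such a bimodule $X$ gives, for any $U$-module $N$, an isomorphism
\begin{equation}
\label{eqtwist}
X\otimes_U{}^gN\cong{}^g(X\otimes_UN),\qquad x\otimes v\mapsto g^{-1}(x)\otimes v.
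\end{equation}

For a finite dimensional $\fs$-module $E$, we turn the free left $A$-module $A\otimes E$ into an $(A,U)$-bimodule by setting $(b\otimes e)x=bx\otimes e-b\otimes xe$ for $x\in\fs$. Bimodule maps $A\otimes E\to X$ correspond to $\fs$-module maps from $E$ to $X$ with its adjoint action. Hence $A\otimes E$ is a projective $(A,U)$-bimodule. We denote by $P(E,\lambda)$ its generalised eigenspace for the right action of $\fm_\lambda$, which is a direct summand.

A {\em partition} of $\cO_A$ is a division of its simple objects into type $1$ and type $2$ such that every extension in $\cO_A$ between simple objects of different types splits. An object is of type $i$ if all its composition factors are.

\begin{lemma}
\label{lemsplit}
Consider a partition of $\cO_A$ and a dominant weight $\lambda$. Then $P(E,\lambda)=P_1\oplus P_2$ for $(A,U)$-bimodules $P_i$ such that $P_i\otimes_U\Delta(\lambda)$ is of type $i$.
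\end{lemma}

\begin{proof}
Set $P=P(E,\lambda)$ and $Y=P/P\fm_\lambda$. The object $Y\otimes_U\Delta(\lambda)$ of $\cO_A$ is the direct sum of a module of type $1$ and a module of type $2$. By (F1), the projection onto the first summand is induced by an idempotent endomorphism $\varepsilon$ of the $U$-bimodule $Y$. The two maps $A\otimes_UY\to Y$ given by $b\otimes y\mapsto\varepsilon(by)$ and $b\otimes y\mapsto b\,\varepsilon(y)$ agree after tensoring with $\Delta(\lambda)$. By (F1) they are equal, so $\varepsilon$ is $A$-linear.

Since $P$ is projective, the map $\End(P)\to\End(Y)$ between algebras of $(A,U)$-bimodule endomorphisms is surjective. Its kernel consists of the maps with image in $P\fm_\lambda$ and is therefore nilpotent. Thus $\varepsilon$ lifts to an idempotent endomorphism of $P$.
\end{proof}

\section{Twisting functors and central idempotents}
\label{sectwist}

Let $\alpha$ be a simple root, let $0\not=y\in\fs_{-\alpha}$ and let $n_\alpha\in G$ represent the reflection $s_\alpha$. The {\em twisting functor}, see \cite{AL,CMW,CM}, is the right exact functor
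\[T_\alpha N={}^{n_\alpha}\bigl((U[y^{-1}]/U)\otimes_UN\bigr).\]
It preserves category $\cO$. Moreover $T_\alpha\Delta(\mu)\cong\Delta(s_\alpha\cdot\mu)$, unless $\langle\mu+\rho,\alpha^\vee\rangle$ is a negative integer, see Section 6 in \cite{AL} and Section 2 in \cite{CMW}. For dominant $\lambda$ and a reduced expression $w=s_{\alpha_1}\cdots s_{\alpha_r}$ we therefore have
\begin{equation}
\label{eqVerma}
\Delta(w\cdot\lambda)\cong T_{\alpha_1}\cdots T_{\alpha_r}\Delta(\lambda).
\end{equation}

The adjoint action of $y$ on a Harish-Chandra bimodule is locally nilpotent, so its left and right localisations at $y$ coincide. For a Harish-Chandra algebra $A$, it follows that $T_\alpha$ is an endofunctor of $\cO_A$. Using also equation \eqref{eqtwist} and the $G$-stability of ideals, we find
\begin{equation}
\label{eqT}
T_\alpha(X\otimes_UN)\cong X\otimes_UT_\alpha N\qquad\mbox{and}\qquad\Ann_AM\subseteq\Ann_AT_\alpha M,
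\end{equation}
for all $(A,U)$-bimodules $X$, $U$-modules $N$ and $A$-modules $M$.

\begin{proposition}
\label{propidem}
Consider a partition of $\cO_A$ such that all twisting functors preserve both types. There is a central idempotent $e\in A$ which acts as $1$ on the modules of type $1$ and as $0$ on those of type $2$.
\end{proposition}

\begin{proof}
Choose one dominant weight in each $\rho$-shifted Weyl group orbit. Then $A$ is the direct sum of the bimodules $P(\mC,\lambda)$ for the chosen $\lambda$. Lemma \ref{lemsplit} yields a decomposition of $(A,U)$-bimodules $A=Ae_1\oplus Ae_2$, where $e_1$ and $e_2=1-e_1$ are idempotents which commute with $U$. For every chosen $\lambda$, the module $Ae_i\otimes_U\Delta(\lambda)$ is of type $i$. By equations \eqref{eqVerma} and \eqref{eqT}, the module $Ae_i\otimes_U\Delta(\mu)$ is then of type $i$ for {\em every} weight $\mu$.

Let $L$ be simple of type $2$. If the $U$-module $e_1L$ were non-zero, it would contain a highest weight vector, of weight $\mu$ say. This would give a non-zero map $Ae_1\otimes_U\Delta(\mu)\to L$, which is impossible. So $e_1$ annihilates all modules of type $2$. In particular $e_1Ae_2\otimes_U\Delta(\lambda)=0$ for all chosen $\lambda$, and (F1) gives $e_1Ae_2=0$. By symmetry, $e_2$ annihilates the modules of type $1$ and $e_2Ae_1=0$. We can thus take $e=e_1$.
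\end{proof}

\section{Generic symbols}
\label{secgen}

\subsection{Coisotropic subvarieties}

Let $\mO$ be a nilpotent orbit of dimension $2n>0$, with symplectic form $\omega$. We call a homogeneous $\sigma\in S(\fs)$ {\em generic for $\mO$} if it does not vanish identically on $\mO$ and $Z(\sigma)\cap\mO$ contains no coisotropic subvariety of $\mO$ of dimension less than $2n-1$.

\begin{theorem}
\label{Bertini}
Let $\fa\subseteq S(\fs)$ be a $G$-stable graded ideal which does not vanish on $\mO$. For all sufficiently large $k$, a very general element of $\fa_k$ is generic for $\mO$.
\end{theorem}

Coisotropic subvarieties have dimension at least $n$, so we can assume $n\ge2$. We need two lemmata. The first provides one hypersurface which behaves well at one point.

\begin{lemma}
\label{lemone}
There are a homogeneous $\sigma_0\in S(\fs)$, not identically zero on $\mO$, and a point $y\in Z(\sigma_0)\cap\mO$ such that every coisotropic subvariety $Y$ of $\mO$ with $y\in Y\subseteq Z(\sigma_0)$ has dimension $2n-1$.
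\end{lemma}

\begin{proof}
We first work on $T^\ast\mC^n$, with coordinates $t,x_1,\dots,x_{n-1}$ and dual coordinates $\tau,\xi_1,\dots,\xi_{n-1}$. Set
\[H=\tau+\sum_{i=1}^{n-1}\bigl(1-(i+1)t^ix_i\bigr)\xi_i.\]
The hypersurface $H=0$ is conic, and the functions $t,x_i,\xi_i$ identify it with $\mC^{2n-1}$. It contains the trajectory of $H$ given by
\[\xi_i=\exp(t^{i+1}),\qquad x_i=u_i/\xi_i,\qquad\mbox{where } u_i'=\xi_i.\]
We claim that this trajectory is Zariski dense in the hypersurface. The $\xi_i$ are algebraically independent over $\mC(t)$. If the $u_i$ were algebraically dependent over $F=\mC(t,\xi_1,\dots,\xi_{n-1})$, Ostrowski's theorem, see \cite{Kol}, would give $f\in F$ with $f'=\sum_ic_i\xi_i$, for constants $c_i$ not all zero. Expand $f$ as an iterated Laurent series in the $\xi_j$ and let $r_i\in\mC(t)$ be the coefficient of $\xi_i$. Then $r_i'+(i+1)t^ir_i=c_i$. Comparing pole orders shows that $r_i$ is a polynomial, and comparing degrees then shows that $c_i=0$. This proves the claim.

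Next we transport the example to $\mO$. Let $\theta$ be the contraction of $\omega$ with the Euler vector field. It is $G$-invariant and homogeneous of degree one, it satisfies $d\theta=\omega$, and it vanishes on conic Lagrangian subvarieties. Such subvarieties exist by Theorem 3.3.7 in \cite{CG}. Let $\Lambda$ be the smooth locus of one of them and fix $v\in \Lambda$. Choose a smooth locally closed $X\subset G$ of dimension $n$, through the identity, such that $T_1X\cdot v$ is a complement to $T_v\Lambda$ in $T_v\mO$. The action map $\pi:X\times \Lambda\to\mO$ is then \'etale on a non-empty conic open set $\Omega$.

The form $\pi^\ast\theta$ vanishes on the fibres of $X\times \Lambda\to X$. It therefore defines a $\mC^\times$-equivariant map $X\times \Lambda\to T^\ast X$, under which the tautological form pulls back to $\pi^\ast\theta$. After shrinking $X$ we have an \'etale map $X\to\mC^n$. We thus obtain a $\mC^\times$-equivariant map $q:\Omega\to T^\ast\mC^n$ which pulls the symplectic form back to $\pi^\ast\omega$. In particular, $q$ is \'etale.

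The affine group of $\mC^n$ acts transitively on non-zero covectors. We can hence assume that the hypersurface $H=0$, and so also our trajectory, meets the open set $q(\Omega)$. Lift a small arc of the trajectory to $\Omega$. The Zariski closure of the lift is an irreducible component of the zero set of $H\circ q$, so it is conic. Applying $\pi$, we obtain an analytic arc $\gamma$ in $\mO$ whose Zariski closure is an irreducible conic hypersurface $D$. At smooth points of $D$, this arc is tangent to the kernel of $\omega|_D$.

Take a homogeneous $\sigma_0$ which vanishes on $D$ but not on $\mO$. Let $y\in\gamma$ be a smooth point of $D$ which lies on no other component of $Z(\sigma_0)\cap\mO$. Any $Y$ as in the statement is contained in $D$. As $Y$ is coisotropic, it is preserved by the Hamiltonian flow of a local equation of $D$. So $Y$ contains a subarc of $\gamma$, which forces $Y=D$.
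\end{proof}

The second lemma is a standard fact about limits.

\begin{lemma}
\label{lemlimit}
Let $C$ be a smooth curve and $\cY\subset\mO\times C$ an irreducible closed subvariety which dominates $C$. If the general fibre is coisotropic of dimension $r$, then so is every irreducible component of every fibre.
\end{lemma}

\begin{proof}
All these components have dimension $r$. An irreducible subvariety of dimension $r\ge n$ is coisotropic if and only if $\eta=\omega^{r-n+1}$ vanishes on its smooth locus. So, for a local coordinate $z$ at a point of $C$, we have $\eta\wedge dz=0$ on the smooth locus of the normalisation of $\cY$. Near a general point of a component of the divisor $z=0$, the normalisation is smooth and $z=s^m$ for an analytic coordinate $s$. Then $\eta\wedge ds=0$, so $\eta$ restricts to zero on that component. These components map finitely onto the components of the fibre of $\cY$.
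\end{proof}

\begin{proof}[Proof of Theorem \ref{Bertini}]
Take $\sigma_0$ and $y$ from Lemma \ref{lemone} and set $d=\deg\sigma_0$. Choose $\ell\in\fs$ and a homogeneous $f\in\fa$ which do not vanish at $y$; the latter exists as $\fa$ is $G$-stable. For $k\ge nd+\deg f$, the elements
\[f\,\sigma_0^i\,\ell^{\,k-\deg f-id},\qquad 0\le i\le n,\]
span a projective subspace $\mP^n\subseteq\mP(\fa_k)$. Every element of this subspace is a product of $f$, a power of $\ell$ and factors $\sigma_0-c\,\ell^d$ with $c\in\mC$. Of these factors, only $\sigma_0$ vanishes at $y$. Hence we have the following property.
\begin{itemize}
\item[$(\ast)$] For $[\sigma]\in\mP^n$, no coisotropic subvariety of dimension less than $2n-1$ passes through $y$ and lies in $Z(\sigma)$.
\end{itemize}

Assume that the conclusion of the theorem fails for such a $k$. The subvarieties of $\mO$ come in countably many algebraic families. So there are an integer $r$ with $n\le r\le 2n-2$, an irreducible variety $T$, a dominant map $T\to\mP(\fa_k)$, $t\mapsto[\sigma_t]$, and a flat family of coisotropic subvarieties $Y_t\subseteq Z(\sigma_t)$ of dimension $r$, parametrised by $T$. We replace $T$ by $G\times T$, attaching $g\sigma_t$ and $gY_t$ to the point $(g,t)$.

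Let $\Sigma\subseteq\mO\times\mP(\fa_k)$ be the closure of the set of pairs $(x,[\sigma_t])$ with $x\in Y_t$. It is $G$-stable and $\dim\Sigma\ge\dim\mP(\fa_k)+r$. Since $G$ is transitive on $\mO$, the fibre of $\Sigma$ over $y$ is a closed subset of $\mP(\fa_k)$ of codimension at most $2n-r\le n$. It must therefore contain a point $[\sigma]$ of our $\mP^n$.

By the definition of $\Sigma$, there are a smooth irreducible curve $C$, a point $0\in C$ and maps $c\mapsto t(c)\in T$ and $c\mapsto x(c)\in Y_{t(c)}$, defined on $C\setminus\{0\}$, such that $(x(c),[\sigma_{t(c)}])$ tends to $(y,[\sigma])$ for $c\to0$. Let $\cY$ be the closure in $\mO\times C$ of the union of the sets $Y_{t(c)}\times\{c\}$. Its fibre over $0$ contains $y$ and lies in $Z(\sigma)$. By Lemma \ref{lemlimit}, the components of this fibre are coisotropic of dimension $r$. This contradicts $(\ast)$.
\end{proof}

\subsection{Modules defined by one generic equation}

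\begin{proposition}
\label{propfl}
Let $\sigma$ be generic for every non-zero nilpotent orbit. Consider a finitely generated $U$-module $M$ which is annihilated by an ideal of finite codimension in $\cZ$. If $V(M)\subseteq Z(\sigma)$, then $M$ has finite length.
\end{proposition}

\begin{proof}
The assumptions pass to subquotients. Suppose that there are counterexamples, and choose an ideal $I$ which is maximal among their annihilators. If $I'I''\subseteq I$ for two strictly larger ideals, then for any counterexample $M$ with $IM=0$ both $I''M$ and $M/I''M$ would have finite length. So $I$ is prime. Let $K$ and $\mO$ be as in (F3). We have $\mO\not=\{0\}$, since otherwise $U/I$ is finite dimensional.

A finitely generated $U/I$-module $M$ with $V(M)\subseteq Z(\sigma)$ has Gelfand-Kirillov dimension at most $\dim\mO-1$. Denote its multiplicity in this dimension by $e(M)\in\mZ_{\ge0}$. This number is additive on short exact sequences. Choose a counterexample $M$ over $U/I$ for which $e(M)$ is minimal.

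By maximality of $I$, the module $M/KM$ has finite length. So $KM$ is non-zero and has a simple quotient $L=KM/M'$. From $K^2=K$ we get $KL=L$, so the annihilator of $L$ is exactly $I$. By (F4) and the genericity of $\sigma$, we have $e(L)>0$. Thus $e(M')<e(M)$ and $M'$ has finite length. Then so has $M$, a contradiction.
\end{proof}

\begin{corollary}
\label{corgen}
Assume $\fs\not=0$. Let $A$ be a Harish-Chandra algebra and $L_1,\dots,L_m$ simple $A$-modules. There is $a\in U$ such that
\begin{itemize}
\item the $A$-module $A/Aa$ has finite length;
\item for all $i$ and all $g$ in a Zariski open neighbourhood of $1\in G$, the action of $a$ on ${}^gL_i$ is not surjective.
\end{itemize}
\end{corollary}

\begin{proof}
Each $L_i$ is finitely generated over $U$, and we equip it with a good filtration. Take $k$ large. By Theorem \ref{Bertini} with $\fa=S(\fs)$, there is $\sigma\in S^k(\fs)$ which is generic for all non-zero nilpotent orbits and lies in no associated prime of any $\gr L_i$, other than the augmentation ideal. The common annihilator in $U$ of the finite dimensional $L_i$ has finite codimension. As $k$ is large, it contains an element $a$ with symbol $\sigma$.

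Filter $A$ using a finite dimensional generating subspace which is stable under the adjoint action. The left and right actions of $S(\fs)$ on $\gr A$ then agree, so $\sigma$ annihilates $\gr(A/Aa)$. The first property now follows from Proposition \ref{propfl}.

If $L_i$ is finite dimensional, $a$ annihilates every ${}^gL_i$. Let $L=L_i$ be infinite dimensional, with filtration $F$. The kernel of $\sigma$ on $\gr L$ is finite dimensional. For large $j$ we thus have $aL\cap F_{j+k}L=aF_jL$. This space has smaller dimension than $F_{j+k}L$, so $aL\not=L$. The same argument applies to $g^{-1}(a)$ whenever $g^{-1}(\sigma)$ avoids the same primes, which is an open condition on $g$.
\end{proof}

\section{Simple modules over primitive quotients}
\label{secprim}

The main result of this section is the following theorem.

\begin{theorem}
\label{thmprim}
Any two simple modules over a primitive Harish-Chandra algebra $A$ are linked.
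\end{theorem}

If $A$ is artinian, it has only one simple module. We therefore assume that $A$ is not artinian. Then $\fs\not=0$ and the prime noetherian ring $A$ has zero socle. If $A/Aa$ has finite length, it follows that the left ideal $Aa$ is essential, so $a$ is a regular element of $A$ by Goldie's theorem. Consequently $A/Aa$ has projective dimension at most one and, for every $A$-module $N$,
\begin{equation}
\label{eqExt}
\Ext^1_A(A/Aa,N)\cong N/aN.
\end{equation}

\begin{lemma}
\label{lemG}
Every simple $A$-module $L$ is linked to ${}^gL$, for all $g\in G$.
\end{lemma}

\begin{proof}
The group $G$ permutes the linkage classes. Apply Corollary \ref{corgen} to $L$. By equation \eqref{eqExt}, for all $g$ in a non-empty open set, ${}^gL$ is linked to one of the finitely many composition factors of $A/Aa$. Finitely many translates of this open set cover $G$, so the class of $L$ has a finite orbit. As $G$ is generated by copies of the divisible group $\mC$, it has no proper subgroup of finite index.
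\end{proof}

\begin{proof}[Proof of Theorem \ref{thmprim}]
Suppose that there is more than one linkage class. We declare the modules in one class to be of type $1$ and all other simple modules to be of type $2$. By Lemma \ref{lemG}, both types are stable under $G$. This also defines a partition of $\cO_A$.

Choose a faithful simple module $L_0$ and simple modules $L_1$, $L_2$ of type $1$, $2$. Let $a$ be given by Corollary \ref{corgen} for these three modules. Then $A/Aa=M_1\oplus M_2$, where all composition factors of $M_i$ are of type $i$. Both summands have projective dimension at most one. The finitely generated right $A$-modules $N_i=\Ext^1_A(M_i,A)$ thus satisfy
\[N_1\oplus N_2\cong A/aA\qquad\mbox{and}\qquad\Ext^1_A(M_i,-)\cong N_i\otimes_A-.\]
Equation \eqref{eqExt} gives $N_i\otimes_AL_i\cong L_i/aL_i$, so $N_1$ and $N_2$ are both non-zero.

Let $\lambda$ be regular dominant and $E$ finite dimensional. Write $P(E,\lambda)=P_1\oplus P_2$ as in Lemma \ref{lemsplit}. We claim that
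\begin{equation}
\label{eqvanish}
N_2\otimes_AP_1=0\qquad\mbox{and}\qquad N_1\otimes_AP_2=0.
\end{equation}
By symmetry it suffices to prove the first equality. Set $Y=P_1/P_1\fm_\lambda$. As a $U$-bimodule, $Y$ has a resolution by Harish-Chandra bimodules of the form $E'\otimes U_\lambda$, and these are free right $U_\lambda$-modules. The exactness in (F1) and equation \eqref{eqtwist} hence show that $\Tor_j^{U_\lambda}(Y,{}^g\Delta(\lambda))=0$ for $j>0$ and all $g\in G$.

Let $Q_\bullet$ be a resolution of $M_2$ by two finitely generated projective modules. Then $C=\Hom_A(Q_\bullet,Y)$ is a complex of finitely generated right $U_\lambda$-modules, and
\[C\otimes^L_{U_\lambda}{}^g\Delta(\lambda)\;\cong\;\Hom_A\bigl(Q_\bullet,\,{}^g(P_1\otimes_U\Delta(\lambda))\bigr).\]
The module ${}^g(P_1\otimes_U\Delta(\lambda))$ has finite length and is of type $1$. There are no non-zero homomorphisms to it from $M_2$ and no non-split extensions, so the right-hand side is acyclic. By Lemma \ref{lemBB}, $C$ is acyclic. In particular $N_2\otimes_AY=H^1(C)=0$. Since $\fm_\lambda$ acts nilpotently on $P_1$, the claim follows.

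Apply (F2) to a simple quotient of the right $U$-module $N_1$. We find $E$ and a regular dominant $\lambda$ for which $N_1\otimes_AP(E,\lambda)$, the generalised eigenspace of $N_1\otimes E$, is non-zero. By equation \eqref{eqvanish}, the corresponding $P_1$ is non-zero. As $P_1$ lies in a free left $A$-module, there is a non-zero $A$-linear map $\phi:P_1\to A$. From $N_2\otimes_AP_1=0$ we then get $N_2\,\phi(P_1)=0$. So $N_2$ has a non-zero annihilator, and by symmetry the same holds for $N_1$.

Since $A$ is prime, some non-zero ideal $J$ annihilates $N_1\oplus N_2\cong A/aA$. This means that $J\subseteq aA$. As $L_0$ is faithful, we obtain $L_0=JL_0\subseteq aL_0$, contrary to the choice of $a$.
\end{proof}

\begin{corollary}
\label{corHC}
Two simple modules over an arbitrary Harish-Chandra algebra $A$ are linked if and only if every central idempotent of $A$ acts on them by the same scalar.
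\end{corollary}

\begin{proof}
The condition is clearly necessary. For the converse, one linkage class and its complement define a partition of $\cO_A$. By equation \eqref{eqT} and Theorem \ref{thmprim}, twisting functors preserve both types. Let $e$ be the idempotent from Proposition \ref{propidem}. For any simple $L$, the algebra $A/\Ann_AL$ has a simple module in $\cO_A$, which is linked to $L$ by Theorem \ref{thmprim}. Hence $e$ acts as $1$ on the chosen class and as $0$ on all other simple modules.
\end{proof}

\begin{remark}{\rm
The $n$-th Weyl algebra is a simple Harish-Chandra algebra for $\fs=\mathfrak{sp}(2n)$. So any two of its simple modules, holonomic or not, are linked.}
\end{remark}

\section{Blocks for classical Lie superalgebras}
\label{secsuper}

\subsection{General statements}

Let $\fg=\fg_{\oa}\oplus\fg_{\ob}$ be a {\em classical} Lie superalgebra. This means that $\fg$ is finite dimensional, that $\fg_{\oa}$ is reductive and that $\fg_{\ob}$ is a semisimple $\fg_{\oa}$-module. We set $\fs=[\fg_{\oa},\fg_{\oa}]$. Modules are $\mZ_2$-graded, morphisms are even and $\Pi$ denotes parity change. We say that $L$ and $L'$ are {\em linked up to parity} if $L$ is linked to $L'$ or to $\Pi L'$. From now on, $\cO$ is the category of $\fg$-modules which restrict to category $\cO$ for $\fg_{\oa}$.

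\begin{definition}
We denote by $\approx$ the smallest equivalence relation on the simple modules in $\cO$ such that $L\approx L'$ in each of the following cases:
\begin{itemize}
\item $L'\cong\Pi L$;
\item $\Ext^1_{\cO}(L,L')\not=0$;
\item $L'$ is a composition factor of $T_\alpha L$, for a simple root $\alpha$ of $\fg_{\oa}$.
\end{itemize}
\end{definition}

\begin{theorem}
\label{main}
Let $\fg$ be a classical Lie superalgebra. Consider arbitrary simple $\fg$-modules $L$ and $L'$, with annihilators $J$ and $J'$ in $U(\fg)$. Let $N$ and $N'$ be simple modules in $\cO$ with $JN=0$ and $J'N'=0$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] The modules $L$ and $L'$ are linked up to parity.
\item[(b)] There are primitive ideals $J=J_0,J_1,\dots,J_r=J'$ such that, for each $i$, we have $J_{i-1}+J_i\not=U(\fg)$ or $J_{i-1}J_i\not=J_iJ_{i-1}$.
\item[(c)] We have $N\approx N'$.
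\end{enumerate}
In particular, the blocks of the category of finite length $\fg$-modules, taken up to parity, are in bijection with the equivalence classes of $\approx$.
\end{theorem}

The existence of $N$ and $N'$ follows from Lemma \ref{lemsuper} below. By \cite{Mu1} and Section 4.1 in \cite{CC}, they can even be chosen with annihilators exactly $J$ and $J'$.

To apply the previous sections, we introduce the algebra $R=U(\fg)\oplus U(\fg)p$, where $p^2=1$ and conjugation by $p$ is the parity automorphism. Then $\fg$-modules are the same as ungraded $R$-modules. The functor $\Pi$ is the twist by the automorphism $\iota$ of $R$ which fixes $U(\fg)$ and sends $p$ to $-p$. We call a graded ideal of $U(\fg)$ {\em admissible} if it contains an ideal of finite codimension in the centre of $U(\fg_{\oa})$.

\begin{lemma}
\label{lemsuper}
(i) Every primitive ideal of $U(\fg)$ is admissible.

(ii) For an admissible ideal $Q$, the algebra $A=R/QR$ is a Harish-Chandra algebra. The simple objects of $\cO_A$ are the simple objects of $\cO$ annihilated by $Q$. Any extension in $\cO_A$ of two non-isomorphic simple objects belongs to $\cO$.
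\end{lemma}

\begin{proof}
A simple $\fg$-module $L$ is finitely generated over $U(\fg_{\oa})$, so it has a simple $\fg_{\oa}$-quotient $V$. Then $L$ embeds in $\Hom_{U(\fg_{\oa})}(R,V)$. As a $\fg_{\oa}$-module, the latter is the tensor product of $V$ with a finite dimensional module. Since $V$ has a central character, part (i) follows from \cite{Ko}.

The first claim in (ii) holds because $R$ is finitely generated over $U(\fg_{\oa})$ and locally finite for the adjoint action. A central element $z$ of $\fg_{\oa}$ satisfies a polynomial equation in $A$, and its adjoint action on $A$ is semisimple. On any $A$-module, the nilpotent part of $z$ is therefore a module endomorphism. It vanishes on simple modules and on extensions of two non-isomorphic simple modules. This proves the other claims.
\end{proof}

\begin{lemma}
\label{lemann}
If $L$ and $L'$ are simple $\fg$-modules with $\Ann_{U(\fg)}L\subseteq\Ann_{U(\fg)}L'$, then they are linked up to parity.
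\end{lemma}

\begin{proof}
Set $J=\Ann_{U(\fg)}L$ and $I=\Ann_RL$. The ideal $I\cap\iota(I)$ is $\iota$-stable, so it equals $J\oplus Jp$ and annihilates $L'$. As $L'$ is simple, it is annihilated by $I$ or by $\iota(I)$. Thus $L'$ or $\Pi L'$ is a module over the primitive Harish-Chandra algebra $R/I$, and Theorem \ref{thmprim} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First we prove that (a) implies (b). Parity change does not affect annihilators, so it suffices to consider one non-split extension between simple modules, with annihilators $J$ and $J'$. If $J+J'=U(\fg)$ and $JJ'=J'J$, then $JJ'=J\cap J'$ annihilates the extension. It is then a module over $U(\fg)/J\times U(\fg)/J'$ and splits, a contradiction.

Now we prove that (b) implies (c). It suffices to treat the case where $J+J'\not=U(\fg)$ or $JJ'\not=J'J$, which includes the case $J=J'$. The ideal $Q=JJ'\cap J'J$ is admissible, and we set $A=R/QR$. Assume $N\not\approx N'$. By Lemma \ref{lemsuper}, the $\approx$-class of $N$ and its complement define a partition of $\cO_A$, and twisting functors preserve both types. Proposition \ref{propidem} yields a central idempotent $e\in A$ which acts as $1$ on $N$ and as $0$ on $N'$.

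Both types are stable under $\Pi$, so $e$ and $\iota(e)$ act in the same way on all simple objects of $\cO_A$. Every non-zero direct factor of $A$ has a simple module in $\cO_A$, hence $e=\iota(e)$. So $e$ is an even central idempotent of $B=U(\fg)/Q$. It acts by scalars on simple modules, so $1-e\in J/Q$ and $e\in J'/Q$. It follows that $J+J'=U(\fg)$. It also follows that the images of $JJ'$ and $J'J$ in $B$ are both equal to $e(J/Q)\oplus(1-e)(J'/Q)$. As both products contain $Q$, we get $JJ'=J'J$. This is a contradiction.

Finally, assume (c). By Lemma \ref{lemann}, up to parity $L$ is linked to $N$ and $L'$ is linked to $N'$. By the same lemma and equation \eqref{eqT}, a simple module in $\cO$ is linked up to parity to all composition factors of its images under twisting functors. So $N\approx N'$ implies that $N$ and $N'$ are linked up to parity, which proves (a).
\end{proof}

\begin{corollary}
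\label{corLie}
Two simple modules over a reductive Lie algebra are linked if and only if they have the same central character.
\end{corollary}

\begin{proof}
Extensions between modules with different central characters split. The quotient of the enveloping algebra by a central character is a primitive Harish-Chandra algebra, so Theorem \ref{thmprim} gives the converse.
\end{proof}

\subsection{Star actions and explicit linkage classes}

In this subsection, $\fg$ is one of $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$ and $\mathfrak{q}(n)$. We fix a Borel subalgebra and use the notation of \cite{CM}. So $M(\lambda)$ is a Verma module, $L(\lambda)$ its simple top and $J(\lambda)$ the annihilator of $L(\lambda)$. The dot action of $W$ is now shifted by the Weyl vector $\rho$ of $\fg$, which is zero for $\mathfrak{q}(n)$. We write $\lambda\approx\mu$ for $L(\lambda)\approx L(\mu)$.

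If $\langle\lambda,\alpha^\vee\rangle\in\mZ$, then $T_\alpha L(\lambda)$ is zero or has simple top $L(\lambda)$, by Theorem 5.12 in \cite{CM}. Its composition factors thus stay in the same block of $\cO$. Otherwise $T_\alpha L(\lambda)=L(s_\alpha\ast\lambda)$, where $\ast$ is the star action, by Corollaries 8.5 and 8.15 in \cite{CM}. Theorem \ref{main} therefore takes the following form.

\begin{corollary}
\label{corstar}
Simple modules with annihilators $J(\lambda)$ and $J(\mu)$ are linked up to parity if and only if $\mu$ can be reached from $\lambda$ by moving inside blocks of $\cO$ and by star reflections $\nu\mapsto s_\alpha\ast\nu$ with $\langle\nu,\alpha^\vee\rangle\not\in\mZ$.
\end{corollary}

The classes can be described without reference to modules. For $\fg\not=\mathfrak{q}(n)$, we call a root $\gamma$ {\em atypical} for $\lambda$ if it is isotropic and $\langle\lambda+\rho,\gamma\rangle=0$. For $\mathfrak{q}(n)$, the root $\epsilon_i-\epsilon_j$ is atypical for $\lambda$ if $\lambda_i+\lambda_j=0$.

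\begin{corollary}
\label{explicit}
Simple modules with annihilators $J(\lambda)$ and $J(\mu)$ are linked up to parity if and only if $\mu$ can be reached from $\lambda$ by a sequence of steps
\[\nu\mapsto w\cdot\nu\quad(w\in W)\qquad\mbox{and}\qquad\nu\mapsto\nu\pm\gamma\quad(\gamma\mbox{ atypical for }\nu).\]
\end{corollary}

\begin{proof}
We write $\lambda\sim\mu$ for the relation in the statement and show that it coincides with $\approx$. All composition factors of $M(\lambda)$ are equivalent to $L(\lambda)$. By right exactness of $T_\alpha$, the same holds for those of $T_\alpha M(\lambda)$. We have $\ch T_\alpha M(\lambda)=\ch M(s_\alpha\cdot\lambda)$ by Lemma 5.5 in \cite{CM}. Hence $\lambda\approx w\cdot\lambda$ for all $w\in W$.

First assume $\fg\not=\mathfrak{q}(n)$. The \v{S}apovalov elements and the Jantzen sum formula, see Chapters 9 and 10 in \cite{Mu2}, give two facts. If $\gamma$ is positive and atypical for $\lambda$, then $L(\lambda-\gamma)$ occurs in $M(\lambda)$. If $L(\mu)$ occurs in $M(\lambda)$, then $\lambda\sim\mu$. By the first fact, $\sim$ implies $\approx$. Conversely, if two different simple modules have a non-split extension in $\cO$, then, by the duality on $\cO$, one of them occurs in the Verma module of the other, up to parity. Furthermore, every composition factor of $T_\alpha L(\lambda)$ occurs in $M(s_\alpha\cdot\lambda)$. So by the second fact $\approx$ implies $\sim$.

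Now let $\fg=\mathfrak{q}(n)$. If a simple root $\alpha$ is atypical for $\lambda$, then $s_\alpha\ast\lambda=s_\alpha\lambda-\alpha$. The ideals $J(\lambda)$ and $J(s_\alpha\ast\lambda)$ are comparable by Lemma 9.4 in \cite{CM}. Theorem \ref{main} thus gives
\[\lambda\;\approx\;s_\alpha\ast\lambda\;\approx\;s_\alpha(s_\alpha\ast\lambda)=\lambda+\alpha.\]
Every root is conjugate to a simple one, so $\sim$ implies $\approx$.

Conversely, $\approx$ preserves the central character and the $W$-orbit of the coset of the root lattice. By \cite{Se}, two weights with the same central character can be reordered as
\[(c_1,\dots,c_l,a_1,-a_1,\dots,a_k,-a_k)\quad\mbox{and}\quad(c_1,\dots,c_l,b_1,-b_1,\dots,b_k,-b_k).\]
The condition on cosets says that the multisets $\{\pm a_j\}$ and $\{\pm b_j\}$ agree modulo $\mZ$. After a further reordering we have $a_j-b_j\in\mZ$ for all $j$, so the two weights are related by $\sim$.
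\end{proof}

\begin{example}{\rm
For $\mathfrak{q}(2)$, all weights $(a,-a)$ have the same central character. Up to parity, the blocks of finite length modules with this generalised central character are labelled by the sets $\pm a+\mZ$, with $a\in\mC$. In category $\cO$, the weights $(a,-a)$ and $(-a,a)$ lie in different blocks as soon as $2a\not\in\mZ$.}
\end{example}

\section{Extensions for minimal primitive ideals}
\label{secmin}

The proof of Theorem \ref{thmprim} does not exhibit the chains of extensions. For Lie algebras, many of them can be chosen to pass through a single module.

\begin{theorem}
\label{thmmin}
Let $\fs$ be a semisimple Lie algebra of rank at least two and set $A=U_\lambda$. There is a faithful simple $A$-module $L_0$ such that $\Ext^1_A(L_0,L)\not=0$ for every simple $A$-module $L$ which is not faithful.
\end{theorem}

\begin{proof}
We have $\gr A=\mC[\cN]$, which is a Cohen-Macaulay domain of dimension $d\ge4$. Let $K$ be the smallest non-zero ideal of $A$, let $\fa\subseteq S(\fs)$ be the preimage of $\gr K$ and let $\mO$ be the regular orbit. For large $k$, the space $\fa_k$ has no common zero on $\mO$ and defines a birational map of the projectivisation of $\mO$ onto its image. Take $\sigma\in\fa_k$ very general and $a\in K$ with symbol $\sigma$.

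By Theorem \ref{Bertini}, $\sigma$ is generic for $\mO$. By the usual Bertini theorems, its zero scheme in $\mO$ is reduced and irreducible. The complement of $\mO$ in $\cN$ has codimension two, so $\gr(A/Aa)=\mC[\cN]/(\sigma)$ is a domain of dimension $d-1$. Every proper quotient of $A/Aa$ therefore has dimension less than $d-1$.

Set $L_0=K/Aa$. This module is non-zero, because $A/K$ has dimension at most $d-2$. Every simple quotient of $L_0$ is faithful, since $K^2=K$, and so has dimension $d-1$ by (F4). Such a quotient cannot be proper. Hence $L_0$ is simple and faithful.

If $L$ is simple and not faithful, then $KL=0$ and thus $\Hom_A(K,L)=0$. The exact sequence $0\to Aa\to K\to L_0\to0$ now gives an embedding of $L\cong\Hom_A(Aa,L)$ into $\Ext^1_A(L_0,L)$.
\end{proof}

\end{document}
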